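\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\ran{\operatorname{ran}}

\title[Noncommutative Convexifiable Domains]
{Noncommutative Convexifiable Domains: \\ A Free Riemann Mapping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free domain $\cD$ consists of open sets $\cD_n$ of $g$-tuples of $n\times n$
matrices, one for each size $n$. The basic example is the solution set of a
noncommutative (nc) polynomial inequality. We determine when an invertible nc
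analytic change of variables makes all the $\cD_n$ convex at once. Suppose that
$\cD$ contains a free ball and has taut levels, as does every bounded domain
defined by an nc plurisubharmonic polynomial. Then such a change of variables
exists if and only if, for each $n$, there is a holomorphic map
$$
\rho:\cD_{n+1}\longrightarrow \cD_n \qquad\mbox{with}\qquad \rho(X\oplus 0)=X .
$$
Consequently it exists as soon as infinitely many of the $\cD_n$ are
biholomorphic to convex domains, through maps which need be neither nc nor
related to each other.

We also show that the normalized convexifying changes of variables are
parametrized by a compact convex set. For nc analytic polyhedra, their existence
is equivalent to the solvability of a system of linear inequalities.

The main tool is an nc integration theorem in which the integrability conditions
are a conclusion instead of a hypothesis. They are forced by the unboundedness of
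triangular truncation.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Greene, Helton and Vinnikov \cite{GHV} showed that a noncommutative (nc)
polynomial is plurisubharmonic precisely when it is a convex polynomial composed
with an nc analytic map. That map usually adds variables and is not invertible.
The question behind their work comes from the dimension-free matrix inequalities
of systems theory: when does an \emph{invertible} analytic change of variables
turn such an inequality into a convex one? See \cite{HKM12,DHKMV}. We give a
necessary and sufficient condition, and we parametrize all such changes of
variables.

Section \ref{subsec:Basic} fixes the language of free domains and free maps.
Section \ref{subsec:Fields} introduces the objects that appear in our criterion
and illustrates them. The theorems are stated in Section \ref{subsec:Main}, where
they are also compared with earlier work.

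\subsection{NC Series, Free Domains, and Convexity} \label{subsec:Basic}

\subsubsection{NC Series}
Let $x=(x_1,\ldots,x_g)$ be freely noncommuting variables. Let $M_n^g$ be the
space of $g$-tuples of complex $n\times n$ matrices, with the norm
$\|X\|=\max_j\|X_j\|$. Expressions such as $TX$, $Xv$ and $X\oplus Y$ are formed
coordinatewise.

An \textbf{nc series} is a formal sum $h=\sum_w c_w w$ over the words $w$ in $x$,
with $c_w\in\C^g$. Substituting $X$ for $x$ makes it a formal power series map of
$M_n^g$ for each $n$. We call $h$ \textbf{normalized} if it equals $x$ plus terms
of degree at least two. The normalized series form a group under composition. The
\textbf{directional derivative} $h'(x)[y]$ is obtained by replacing one letter
$x_j$ of each word by $y_j$, in all possible ways, and adding the results. We use
the same notation for derivatives of holomorphic maps.

\subsubsection{Free Domains}
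In this paper a \textbf{free domain} is a sequence $\cD$ of connected open sets
$\cD_n\subset M_n^g$, called its \textbf{levels}, with the following properties.
\begin{itemize}
\item[(D1)] $U\cD_nU^*=\cD_n$ for every unitary $U$.
\item[(D2)] $\cD_n\oplus\cD_m$ is a connected component of the set of tuples in
$\cD_{n+m}$ that are block diagonal for $\C^n\oplus\C^m$.
\item[(D3)] For some $r>0$, every $\cD_n$ contains the ball $\{\|X\|<r\}$.
\item[(D4)] Every $\cD_n$ is Kobayashi hyperbolic; for instance, bounded.
\end{itemize}
Property (D2) holds whenever $\cD$ is closed under direct sums and direct
summands. Its weaker form accommodates the main example. Let $p(x,x^*)$ be a
Hermitian matrix of nc polynomials with $p(0)=0$, and let $\cD_p$ consist of the
components of $0$ in the sets $\{X\in M_n^g: p(X,X^*)\prec I\}$. Then (D1)--(D3)
hold, so $\cD_p$ is a free domain if its levels are bounded.

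\subsubsection{Free Maps and Matrix Convexity}
A \textbf{free map}, on a levelwise open set closed under direct sums and unitary
conjugation, is a sequence of holomorphic maps $h$ into $M_n^g$ such that
$$
h(X\oplus Y)=h(X)\oplus h(Y), \qquad h(UXU^*)=Uh(X)U^* \quad (U \mbox{ unitary}).
$$
Differentiating the second identity gives $h'(Z)[ZS-SZ]=h(Z)S-Sh(Z)$, first for
skew-Hermitian $S$ and then, by linearity, for all $S$. With $Z=X\oplus Y$ this
shows that $XS=SY$ implies $h(X)S=Sh(Y)$. Thus our free maps are the usual
analytic nc functions, and their Taylor series at $0$ are nc series
\cite[Chapter 7]{KVV}.

A set $\cK=(\cK_n)$ is \textbf{matrix convex} if it is closed under direct sums
and under $Y\mapsto V^*YV$ for isometries $V$. Its levels are then convex. If it
contains $0$, it is also closed under $Y\mapsto C^*YC$ for contractions $C$.

A \textbf{convexifying map} for $\cD$ is an injective free map $h$ on $\cD$ whose
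image is matrix convex. The image is then open, and $h^{-1}$ is a free map. After
an affine change of the target variables, we may take $h$ to be normalized.

\subsection{Retractions and NC Fields} \label{subsec:Fields}

\subsubsection{Tautness, Midpoints, and Retractions}
A domain $\Omega\subset\C^N$ is \textbf{taut} if every sequence of holomorphic
maps from a connected complex manifold into $\Omega$ has a subsequence which
either converges locally uniformly to a map into $\Omega$ or diverges compactly;
see \cite{Abate}. We use only the following consequence: the holomorphic maps into
$\Omega$ with a prescribed value at one point form a compact set.

Closed complex submanifolds of taut domains are taut. By (D2), $\cD_m\oplus0$ is
such a submanifold of $\cD_n$ for $m<n$, so tautness passes from a level to all
lower ones. Hyperbolic convex domains are taut \cite{Barth}. So are the levels of
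$\cD_p$, if they are bounded and $p$ is \textbf{nc plurisubharmonic}, meaning that
all the functions $X\mapsto\langle p(X,X^*)v,v\rangle$ are plurisubharmonic. This
follows from Montel's theorem and the maximum principle.

A \textbf{midpoint map} on $\Omega$ is a holomorphic map
$\mu:\Omega\times\Omega\to\Omega$ with $\mu(z,z)=z$ and $\mu(z,w)=\mu(w,z)$. We
say that $\cD_{n+1}$ \textbf{retracts onto} $\cD_n$ if there is a holomorphic map
$\rho:\cD_{n+1}\to\cD_n$ with $\rho(X\oplus0)=X$ for all $X\in\cD_n$. Neither
$\mu$ nor $\rho$ is asked to respect any nc structure.

\subsubsection{NC Fields}
Let $t$ be one more free variable. An \textbf{nc field} is a formal series
\begin{equation} \label{eq:field}
\xi(x)[t]=tx+xt+\sum_{u,v} c_{u,v}\; u\,t\,v, \qquad c_{u,v}\in\C^g,
\end{equation}
where $u$ and $v$ run over the \emph{nonempty} words in $x$. For each $n\times n$
matrix $T$, the equation $\dot X=-\xi(X)[T]$ has a formal flow $\psi_T^\tau$ on
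$M_n^g$, which fixes $0$. We call $\xi$ \textbf{dissipative} on $\cD$ if, for all
$n$, all $T\succeq0$ and all $\tau\ge0$, the series $\psi_T^\tau$ is the Taylor
series of a holomorphic map from $\cD_n$ to itself.

\subsubsection{Examples}

\begin{example} \label{ex:Convex}
{\rm Suppose $\cD$ is matrix convex. Deleting the last row and column retracts
$\cD_{n+1}$ onto $\cD_n$. The field $tx+xt$ is dissipative, since its flow is
$X\mapsto e^{-\tau T}Xe^{-\tau T}$.}
\end{example}

\begin{example} \label{ex:Disc}
{\rm Let $g=1$, $\cD=\{\|X\|<1\}$ and $|c|\le1$. Then $h=x(1+cx)^{-1}$ maps $\cD$
onto the matrix convex set
$$
\{Y: (1-|c|^2)Y^*Y+cY+\bar cY^*\prec I\}.
$$
It carries the dissipative field $tx+xt+2c\,xtx$ to the field of Example
\ref{ex:Convex}. The map depends nonlinearly on $c$, but the field depends
affinely on $c$.}
\end{example}

\begin{example} \label{ex:Plush}
{\rm For $p=x_1^*x_1+(x_2+2x_1^2)^*(x_2+2x_1^2)$, the domain $\cD_p$ is not
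convex, but $(x_1,x_2+2x_1^2)$ is a convexifying map. The domain
$\{\|X\|<3,\ \|X^2\|<1\}$ is also defined by an nc plurisubharmonic polynomial.
Its first level is a disc, its second level is not convex, and by Corollary
\ref{cor:Symmetry} it has no convexifying map.}
\end{example}

\subsection{Main Results} \label{subsec:Main}

\begin{theorem} \label{thm:Main}
For a free domain $\cD$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cD$ has a convexifying map.
\item[(b)] For every $n$, $\cD_n$ is biholomorphic to a convex domain.
\item[(c)] For every $n$, $\cD_n$ is taut and has a midpoint map.
\item[(d)] For every $n$, $\cD_{n+1}$ is taut and retracts onto $\cD_n$.
\end{itemize}
In each of {\rm(b)}, {\rm(c)} and {\rm(d)}, ``every $n$'' may be replaced by
``infinitely many $n$''.
\end{theorem}

\proof This is assembled in Section \ref{sec:Proofs} from Sections
\ref{sec:Integration} and \ref{sec:Retraction}. \qed

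\medskip

Conditions (c) and (d) are intrinsic: they mention no convex set. Condition (b)
shows that nothing is gained by letting the change of variables depend on the
matrix size or on the individual matrix entries. If no dimension-free formula
convexifies $\cD$, then only finitely many levels can be convexified by any
biholomorphism at all.

The next theorem says that the search for a convexifying map is itself a convex
problem. Series are given the topology of coefficientwise convergence.

\begin{theorem} \label{thm:Param}
Let $\cD$ be a free domain with taut levels. The equation
\begin{equation} \label{eq:Conj}
h'(x)\big[\,\xi(x)[t]\,\big]=t\,h(x)+h(x)\,t
\end{equation}
defines a bijection between the normalized convexifying maps $h$ for $\cD$ and the
dissipative nc fields $\xi$ on $\cD$. These fields form a compact convex set,
possibly empty.
\end{theorem}

\proof The substance is the integration theorem of Section
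\ref{sec:Integration}; the rest is in Section \ref{sec:Proofs}. \qed

\medskip

Two consequences are also proved in Section \ref{sec:Proofs}. The first replaces
the nonlinear problem by inequalities that are linear in the unknown $\xi$.

\begin{cor} \label{cor:Linear}
Let $\delta$ be a matrix of nc polynomials in $x$ alone, with $\delta(0)=0$, and
suppose $\cD=\cD_{\delta^*\delta}$ has bounded levels. Then $\cD$ has a
convexifying map if and only if there is an nc field $\xi$ such that each
$\xi(\cdot)[T]$ is the Taylor series of a holomorphic map on $\cD_n$, and
\begin{equation} \label{eq:Linear}
\operatorname{Re}\big\langle\, \delta'(X)\big[\xi(X)[T]\big]\,v,\ \delta(X)v\,\big\rangle\ge0
\end{equation}
whenever $X\in\cD_n$, $T\succeq0$ and $\|\delta(X)v\|=\|\delta(X)\|\,\|v\|$.
\end{cor}

The second covers the real matrices used in \cite{GHV} and in applications.

\begin{cor} \label{cor:Symmetry}
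Suppose the free domain $\cD$ has a convexifying map.
\begin{enumerate}
\item If $\cD$ is closed under entrywise complex conjugation, then it has a
normalized convexifying map with real coefficients.
\item If $\cD$ is invariant under a compact group $\Gamma\subset GL_g(\C)$, then
it has a normalized convexifying map which commutes with $\Gamma$. In particular,
if $e^{i\theta}\cD=\cD$ for all real $\theta$, then $\cD$ is already matrix convex.
\end{enumerate}
\end{cor}

The classification in \cite{GHV} was localized by Greene \cite{Greene}. It was
extended to rational functions by Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c}
\cite{DHKMV}, and to uniformly real analytic functions by Pascoe \cite{Pascoe}.
These results lead to proper maps \emph{into} convex sets in more variables. The
image is in general a curved subvariety, and Example \ref{ex:Plush} shows that a
map \emph{onto} a convex set need not exist. The free semialgebraic sets which are
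convex to begin with are described in \cite{HM12,HKMV21}. Bianalytic maps between
such sets are classified, under additional hypotheses, in \cite{AHKM,HKMV20}. The
last sentence of Corollary \ref{cor:Symmetry} has its origin in the work of
Helton, Klep and McCullough on circular domains \cite{HKM11,HKM12}.

We know of no earlier characterization of the domains in Theorem \ref{thm:Main},
nor of an analogue for a single domain in $\C^N$. There, equality of the
Carath\'eodory and Kobayashi distances is necessary for convexifiability but not
sufficient \cite{Costara}. We do not address whether the convex image is given by
a finite linear matrix inequality, and Corollary \ref{cor:Linear} is not a finite
algorithm.

\subsection{Guide to the Paper} \label{subsec:Guide}
Section \ref{sec:Integration} integrates dissipative nc fields. The integrability
condition has the same form as in \cite{GHV}: wed monomials must have equal
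coefficients. The new point, Proposition \ref{prop:Wed}, is that it always holds.
Section \ref{sec:Retraction} produces a dissipative nc field from arbitrary
retractions, and Section \ref{sec:Proofs} proves the main results.

Several ingredients are classical. These are Cartan's iteration arguments, the
theory of holomorphic semigroups, and the linearization of Koenigs and Poincar\'e
(see \cite{Abate}); the construction of retractions by averaging and iterating
\cite{Vigue}; and the logarithmic growth of triangular truncation \cite{KP}. The
invariant theory of matrices \cite{Procesi} was used to study free functions by
Klep and \v{S}penko \cite{KS}.

\section{NC Integration} \label{sec:Integration}

Throughout this section $\cD$ is a free domain with taut levels.

\subsection{Dissipative Vector Fields in a Fixed Dimension}

Let $\Omega\subset\C^N$ be a taut domain containing $0$, and let $\cS(\Omega)$ be
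the semigroup of holomorphic self-maps of $\Omega$ that fix $0$. It is compact.
Hence locally uniform convergence in $\cS(\Omega)$ is the same as convergence of
all Taylor coefficients at $0$, and we identify its elements with their Taylor
series.

A \textbf{vector field} will mean a formal power series map $\eta$ of $\C^N$ with
$\eta(0)=0$. Its flow $\psi_\eta^\tau$ is the formal solution of
$\partial_\tau\psi=-\eta\circ\psi$ with $\psi^0=\id$. We call $\eta$
\textbf{dissipative} if $\psi^\tau_\eta\in\cS(\Omega)$ for all $\tau\ge0$.

\begin{lemma} \label{lem:Cone}
\begin{enumerate}
\item If $F_\tau\in\cS(\Omega)$ for small $\tau>0$, and
$(\id-F_\tau)/\tau\to\eta$ as $\tau\to0$, then $\eta$ is dissipative.
\item The dissipative vector fields form a closed convex cone.
\item Those with a given linear part form a compact set. In particular, the only
one with linear part zero is $0$.
\end{enumerate}
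\end{lemma}

\proof Modulo terms of degree greater than $k$, the invertible formal maps fixing
$0$ form a finite dimensional Lie group, in which $\psi_\eta^\tau$ is a
one-parameter subgroup. In each of these groups the $j$-th iterate of $F_{\tau/j}$
tends to $\psi^\tau_\eta$. Since $\cS(\Omega)$ is compact, (1) follows.

The coefficients of $\psi^\tau_\eta$ depend continuously on those of $\eta$, so
the dissipative fields form a closed set. It is stable under positive multiples.
It is stable under sums by (1), applied to
$F_\tau=\psi^\tau_{\eta}\circ\psi^\tau_{\tilde\eta}$. This proves (2).

For (3), write $\eta=A+\eta_2+\eta_3+\cdots$ in homogeneous terms, with $A$ fixed.
The term of degree $k$ in $\psi_\eta^\tau(z)$ is
$$
-\int_0^\tau e^{-(\tau-s)A}\,\eta_k(e^{-sA}z)\,ds
$$
plus an expression depending continuously on $\eta_2,\ldots,\eta_{k-1}$. For a
fixed small $\tau>0$, the integral is an invertible linear function of $\eta_k$.
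The terms of degree $k$ of elements of $\cS(\Omega)$ are bounded. By induction on
$k$, each $\eta_k$ therefore ranges over a bounded set, and compactness follows
from (2). For $A=0$ we obtain a compact cone, which must be $\{0\}$. \qed

\subsection{Wed Monomials}

Adapting the terminology of \cite{GHV}, we call two monomials $utv$ and
$\tilde ut\tilde v$ \textbf{wed} if $uv=\tilde u\tilde v$. Their \textbf{degree}
is the length of this word. An nc field has \textbf{order at least $k$} if the sum
in \eqref{eq:field} has no term of degree less than $k$. Every nc field has order
at least $2$.

For a nonempty word $w$ we have
\begin{equation} \label{eq:Word}
w'(x)[tx+xt]=tw+wt+2\sum_{w=uv} u\,t\,v ,
\end{equation}
where the sum is over the factorizations of $w$ into two nonempty words. Given a
normalized series $h$ and an nc field $\xi$, define $h_*\xi$ by
$$
(h_*\xi)(h(x))[t]=h'(x)\big[\xi(x)[t]\big].
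$$
By \eqref{eq:Word}, the right side is $th+ht$ plus monomials in which $t$ is
neither the first nor the last letter. So $h_*\xi$ is again an nc field. Its flows
are $h\circ\psi^\tau_T\circ h^{-1}$. Equation \eqref{eq:Conj} says that
$h_*\xi=tx+xt$.

\begin{lemma} \label{lem:Step}
Suppose $\xi$ has order at least $k\ge2$, and wed monomials of degree $k$ have the
same coefficient in $\xi$. Then there is a homogeneous $q$ of degree $k$ such that
$(x-q)_*\xi$ has order at least $k+1$.
\end{lemma}

\proof For a word $w$ of length $k$, let $c_w$ be the common value of $c_{u,v}$
for $uv=w$. Put $q=\frac12\sum_w c_w w$ and $h=x-q$. By \eqref{eq:Word},
$h'(x)[\xi(x)[t]]$ agrees with $th+ht$ up to terms of degree greater than $k$.
\qed

\medskip

We shall read off coefficients with the following tuples. For a word
$w=x_{j_1}\cdots x_{j_k}$, the \textbf{shift along $w$} acts on the space with
orthonormal basis $e_0,\ldots,e_k$ by
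\begin{equation} \label{eq:Shift}
X_j=\sum_{i:\ j_i=j}e_{i-1}e_i^* .
\end{equation}
If $T=e_ae_a^*$ and $uv$ has length $k$, then the $(0,k)$ entry of $u(X)Tv(X)$ is
$1$ when $uv=w$ and $u$ has length $a$. Otherwise it is $0$.

\subsection{Automatic Integrability}

The idea of the next proof is to remove many coordinates one after another by
means of the flows. If two wed monomials had different coefficients, the outcome
would record the order of removal, and would therefore perform a triangular
truncation.

\begin{prop} \label{prop:Wed}
Let $\xi$ be a dissipative nc field on $\cD$, and let $h$ be a normalized series
such that $h_*\xi$ has order at least $k$. Then wed monomials of degree $k$ have
the same coefficient in $h_*\xi$.
\end{prop}

\proof We may assume $k\ge3$. Fix a word $w=x_{j_1}\cdots x_{j_k}$. For
$1\le a\le k-1$, let $c_a\in\C^g$ be the coefficient in $h_*\xi$ of the monomial
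obtained by inserting $t$ after the $a$-th letter of $w$. We fix $a\le k-2$ and
show that $c_a=c_{a+1}$.

\medskip
\underline{\textbf{Step 1:}} \emph{A test tuple.} For $M\ge2$, let $f\in\C^M$ be
the unit vector with all entries $M^{-1/2}$. Let $J$ be the $M\times M$ matrix
with zero diagonal and
$$
J_{lm}=\frac{1}{\pi(m-l)}\qquad(l\ne m).
$$
By Hilbert's inequality, $\|J\|\le1$. Put $N=2M+k-1$ and write
$\C^N=\cH_0\oplus\cdots\oplus\cH_k$, where $\cH_a=\cH_{a+1}=\C^M$ and the other
summands are $\C$. Define contractions $Z_i:\cH_i\to\cH_{i-1}$ by
$$
Z_a=f^*,\qquad Z_{a+1}=J,\qquad Z_{a+2}=f,\qquad Z_i=1\ \mbox{ otherwise}.
$$
Let $X_j$ have $(i-1,i)$ block $Z_i$ for each $i$ with $j_i=j$, and all other
blocks zero. Then $\|X\|\le1$, and all words of length greater than $k$ vanish at
$X$.

Write $G=h^{-1}$. The map $\zeta\mapsto G(\zeta X)$ is a polynomial. By (D3) it
sends a disc $|\zeta|<r_1$ into $\cD_N$, where $r_1>0$ does not depend on $M$.

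\medskip
\underline{\textbf{Step 2:}} \emph{Applying the flows in order.} For
$1\le l\le M$, let $P_l$ be the rank two projection onto the $l$-th basis vectors
of $\cH_a$ and of $\cH_{a+1}$. For $L>0$, dissipativity makes
$$
\Delta_L(\zeta)=\psi^L_{P_M}\circ\cdots\circ\psi^L_{P_1}\big(G(\zeta X)\big),
\qquad |\zeta|<r_1,
$$
a holomorphic disc in $\cD_N$ with $\Delta_L(0)=0$. Let $T(\tau)=P_l$ for
$(l-1)L\le\tau<lL$. The Taylor series of $\Delta_L$ is $G(Y(ML))$, where
$$
\dot Y=-(h_*\xi)(Y)[T(\tau)],\qquad Y(0)=\zeta X .
$$

Since $T(\tau)$ is block diagonal, $Y$ stays strictly block upper triangular. The
terms of $h_*\xi$ of degree greater than $k$ vanish on such tuples. The terms of
degree $k$ contribute only to the $(0,k)$ block, and they involve only the blocks
of $Y$ just above the diagonal. Also, $T(\tau)$ vanishes on $\cH_0$ and $\cH_k$.
Therefore
$$
Y(\tau)=\zeta\,C(\tau)XC(\tau)+\zeta^k\,y(\tau)E,\qquad
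C(\tau)=\exp\Big(-\int_0^\tau T\Big),
$$
where $E$ is the matrix unit in position $(0,k)$, $y(\tau)\in\C^g$ and $y(0)=0$.

Only the monomials with coefficients $c_a$ and $c_{a+1}$ contribute to $\dot y$.
Let $D=\operatorname{diag}(d_1,\ldots,d_M)$ be the block of $C^2$ on $\cH_a$,
which is also its block on $\cH_{a+1}$. The corresponding block of $CTC$ is
$-\frac12\dot D$, so
\begin{equation} \label{eq:ydot}
\dot y=\tfrac12\,(f^*\dot DJDf)\,c_a+\tfrac12\,(f^*DJ\dot Df)\,c_{a+1}.
\end{equation}
The function $d_l$ falls from $1$ to $e^{-2L}$ during the $l$-th time interval and
is constant outside it. Hence, as $L\to\infty$, the integral
$\int_0^{ML}\dot d_l\,d_m\,d\tau$ tends to $-1$ if $l<m$, and to $0$ if $l>m$.
Integrating \eqref{eq:ydot}, we find that $y(ML)$ tends to
\begin{equation} \label{eq:yM}
\begin{split}
y_M&=-\frac1{2M}\Big(c_a\sum_{l<m}J_{lm}+c_{a+1}\sum_{l>m}J_{lm}\Big)\\
&=\frac{c_{a+1}-c_a}{2\pi}\ \sum_{l=1}^{M-1}\Big(\frac1l-\frac1M\Big).
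\end{split}
\end{equation}

\medskip
\underline{\textbf{Step 3:}} \emph{A bound independent of $M$.} As $L\to\infty$,
$C(ML)$ tends to the projection $Q$ onto the sum of the $k-1$ one dimensional
summands. Since $\cD_N$ is taut, a sequence of the discs $\Delta_L$ converges to a
disc in $\cD_N$. The limit is
$$
\Delta(\zeta)=G\big(\zeta\,QXQ+\zeta^k\,y_ME\big),\qquad|\zeta|<r_1 .
$$
Its values are supported on the range of $Q$. By (D1) and (D2), we may regard
$\Delta$ as a disc in $\cD_{k-1}$ with $\Delta(0)=0$. On the range of $Q$, neither
$QXQ$ nor $E$ depends on $M$. So the coefficient of $\zeta^k$ in $\Delta$ is
$y_ME$ plus a term independent of $M$.

Now $\cD_{k-1}$ is taut and $r_1$ is fixed, so this coefficient is bounded as
$M\to\infty$. The last sum in \eqref{eq:yM} grows like $\log M$. Hence
$c_a=c_{a+1}$. \qed

\subsection{The Integral Is a Convexifying Map}

\begin{theorem} \label{thm:Integrate}
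If $\xi$ is a dissipative nc field on $\cD$, then there is exactly one normalized
series $h$ satisfying \eqref{eq:Conj}. It is the Taylor series of a convexifying
map for $\cD$.
\end{theorem}

\proof Apply Proposition \ref{prop:Wed} and Lemma \ref{lem:Step} for
$k=2,3,\ldots$ in turn. The successive changes of variables compose to a
normalized series $h$ with $h_*\xi=tx+xt$. At every level we then have the formal
identity
\begin{equation} \label{eq:Flow}
h\circ\psi_T^\tau=e^{-\tau T}\,h\,e^{-\tau T}.
\end{equation}
Write $\psi^\tau=\psi^\tau_{I/2}$, so that $h\circ\psi^\tau=e^{-\tau}h$. Formally
$h=\lim_{j\to\infty}e^j\psi^j$, which proves uniqueness.

\medskip
\emph{Convergence.} Fix $n$, and choose $\kappa$ with
$\kappa^2<e^{-1}<\kappa$. Since $\psi^1(X)=e^{-1}X+O(\|X\|^2)$, for $X$ near $0$
we have $\|\psi^j(X)\|\le\kappa^j\|X\|$ and
$$
\|e^{j+1}\psi^{j+1}(X)-e^j\psi^j(X)\|=O\big((e\kappa^2)^j\big).
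$$
So $e^j\psi^j$ converges uniformly near $0$. By compactness of $\cS(\cD_n)$ and
the identity theorem, $\psi^j\to0$ locally uniformly on $\cD_n$. Hence
$e^j\psi^j$ converges locally uniformly on $\cD_n$. Its limit has Taylor series
$h$, and we denote the limit by $h$ as well.

The sets $\cD_n$ and $\cD_n\times\cD_m$ are connected. Thus the identity theorem
shows that $h$ is a free map and that \eqref{eq:Flow} holds on $\cD_n$ for
$T\succeq0$ and $\tau\ge0$.

\medskip
\emph{Injectivity.} The maps $\psi^\tau$ form a continuous semigroup in
$\cS(\cD_n)$. Suppose $X\ne X'$, and let $\tau_0>0$ be the first time at which
$\psi^{\tau_0}(X)=\psi^{\tau_0}(X')=Z$. For all small $s>0$, the map $\psi^s$ is
injective on a fixed ball about $Z$. This ball contains the distinct points
$\psi^{\tau_0-s}(X)$ and $\psi^{\tau_0-s}(X')$, a contradiction. So each
$\psi^\tau$ is injective. Since $h=e^j\,h\circ\psi^j$ and $h$ is injective near
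$0$, it follows that $h$ is injective.

\medskip
\emph{Convexity.} The image $\cK=h(\cD)$ is closed under direct sums and unitary
conjugation. Let $P=I_n\oplus0_m$, take $T=I-P$ in \eqref{eq:Flow}, and let
$\tau\to\infty$ along a suitable sequence. We obtain $F\in\cS(\cD_{n+m})$ with
$h\circ F=PhP$. Since $h$ is injective and commutes with conjugation by the
unitary $2P-I$, the values of $F$ are block diagonal. By (D2) they lie in
$\cD_n\oplus\cD_m$. Writing $F(X)=X'\oplus X''$, we see that the upper left block
of $h(X)$ is $h(X')\in\cK_n$. Thus $\cK$ is matrix convex. \qed

\section{From Retractions to an NC Field} \label{sec:Retraction}

In this section $\cD$ is a free domain.

\subsection{Midpoints Give Retractions}

\begin{lemma} \label{lem:Midpoint}
If $\cD_{n+1}$ is taut and has a midpoint map $\mu$, then it retracts onto
$\cD_n$.
\end{lemma}

\proof Write $Z\in M_{n+1}^g$ as $Z_d+Z_o$, its diagonal and off-diagonal parts
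for $\C^n\oplus\C$. Conjugation by $I_n\oplus(-1)$ takes $Z$ to $Z_d-Z_o$. So
$$
\Psi(Z)=\mu(Z_d+Z_o,\ Z_d-Z_o)
$$
is a holomorphic self-map of $\cD_{n+1}$ which fixes every block diagonal tuple.
It is even in $Z_o$, so $\Psi(Z)=Z_d+O(\|Z_o\|^2)$ near $0$. For $Z$ near $0$, the
off-diagonal parts of the iterates $\Psi^j(Z)$ therefore tend to zero
geometrically, while the diagonal parts move by a small summable amount.

Let $R\in\cS(\cD_{n+1})$ be a limit point of the iterates. Its values are block
diagonal near $0$, and hence everywhere. By (D2) they lie in $\cD_n\oplus\cD_1$.
The upper left block of $R$ is the required map $\rho$. \qed

\subsection{A Field at One Level}

Suppose $\cD_n$ is taut. Let $\cX_n$ be the set of complex linear maps
$T\mapsto\xi_T$, from $n\times n$ matrices to vector fields on $M_n^g$, with the
following properties.
\begin{itemize}
\item[(F1)] $\xi_T$ is dissipative on $\cD_n$ if $T\succeq0$.
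\item[(F2)] $\xi_T(X)=TX+XT+\sum_{k\ge2}\gamma_k(X,T)$, with $\gamma_k$
homogeneous of degree $k$ in $X$.
\item[(F3)] $\gamma_k(X,T)=0$ if $T\succeq0$ and either $XT=0$ or $TX=0$.
\item[(F4)] $\xi_{UTU^*}(UXU^*)=U\xi_T(X)U^*$ for every unitary $U$.
\end{itemize}
Positive semidefinite matrices span all matrices, so $\cX_n$ is compact by Lemma
\ref{lem:Cone}.

\begin{prop} \label{prop:OneLevel}
If $n\ge2$, and $\cD_{n+1}$ is taut and retracts onto $\cD_n$, then $\cX_n$ is
nonempty.
\end{prop}

\proof Let $\rho$ be a retraction. For $y\in\cD_1$, put
$\Phi_y(X)=\rho(X\oplus y)$. These are self-maps of $\cD_n$, and $\Phi_0=\id$. The
$y$-derivative of the iterate $\Phi_y^j(X)$ at $y=0$ is $j$ times that of
$\Phi_y(X)$. By tautness it is bounded in $j$, so it is zero. Therefore
\begin{equation} \label{eq:Diag}
\rho'(X\oplus0)[X'\oplus y]=X' \qquad (X'\in M_n^g,\ y\in\C^g).
\end{equation}

For $v\in\C^n$, set
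$$
S_v=\begin{pmatrix}0&v\\-v^*&0\end{pmatrix},\qquad
H_v=\begin{pmatrix}0&Xv\\0&0\end{pmatrix},\qquad
K_v=\begin{pmatrix}0&0\\v^*X&0\end{pmatrix},
$$
and define $F_v\in\cS(\cD_n)$ by
$F_v(X)=\rho\big(e^{-S_v}(X\oplus0)e^{S_v}\big)$. For real $\theta$,
\begin{multline*}
e^{-\theta S_v}(X\oplus0)e^{\theta S_v}=X\oplus0+\theta(H_v+K_v)\\
+\frac{\theta^2}{2}\big((-vv^*X-Xvv^*)\oplus2v^*Xv\big)+O(\theta^3).
\end{multline*}
By \eqref{eq:Diag}, $F_{\theta v}=\id+\theta a_v+\theta^2b_v+O(\theta^3)$, where
\begin{align*}
a_v(X)&=\rho'(X\oplus0)[H_v+K_v],\\
b_v(X)&=-\tfrac12(vv^*X+Xvv^*)+\tfrac12\,\rho''(X\oplus0)[H_v+K_v,\,H_v+K_v].
\end{align*}

We claim that $a_v=0$. By Lemma \ref{lem:Cone}(1), both $a_v$ and $-a_v$ are
dissipative. So the flow of $a_v$ consists of automorphisms of $\cD_n$ fixing $0$.
The derivatives at $0$ of all such automorphisms form a bounded group, which
preserves some Hermitian inner product on $M_n^g$. The linear part of $a_v$ is
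skew-adjoint for this inner product.

That linear part is $A_v+B_v$, where $A_vX=\alpha(Xv)$ and $B_vX=\beta(v^*X)$, and
the linear maps $\alpha$ and $\beta$ do not depend on $v$. Replacing $v$ by $iv$
shows that $iA_v-iB_v$ is skew-adjoint too. Hence $B_v=-A_v^*$. For $v\ne0$, the
map $X\mapsto Xv$ is onto $(\C^n)^g$, so
$$
\ker B_v=(\ran A_v)^\perp=(\ran\alpha)^\perp .
$$
Thus $(\ran\alpha)^\perp$ contains $\{X:v^*X=0\}$ for every $v\ne0$. Since
$n\ge2$, these subspaces span $M_n^g$. So $\alpha=0$, and $a_v$ has linear part
zero. Lemma \ref{lem:Cone}(3) proves the claim.

Now Lemma \ref{lem:Cone}(1), with $\tau=\theta^2$, shows that $-b_v$ is
dissipative. So is
$$
-b_v(X)-b_{iv}(X)=vv^*X+Xvv^*-2\,\rho''(X\oplus0)[H_v,K_v].
$$
The right side is linear in $v$ and in $v^*$, so it equals $\xi_{vv^*}(X)$ for a
unique linear map $T\mapsto\xi_T$. Writing $T\succeq0$ as a sum of matrices
$vv^*$, we get (F1)--(F3). Finally, replace $\xi_T(X)$ by the average of
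$U^*\xi_{UTU^*}(UXU^*)U$ over the unitary group. This gives (F4), and it preserves
(F1)--(F3) by Lemma \ref{lem:Cone}(2). \qed

\subsection{One Field for All Levels}

We use the fundamental theorems of matrix invariants, due to Procesi and Razmyslov
\cite{Procesi}, in the following form. A polynomial map from tuples of
$n\times n$ matrices to $n\times n$ matrices which commutes with unitary
conjugation is a linear combination of \textbf{trace monomials}
$$
\tr(w_1)\cdots\tr(w_j)\,w_0 .
$$
Here $j\ge0$, the $w_i$ are words, and only $w_0$ may be empty. The trace
monomials of degree less than $n$ are linearly independent, once we identify those
which differ by reordering the traces or by cyclically permuting the letters
inside a trace.

\begin{theorem} \label{thm:Field}
Suppose that, for infinitely many $n$, $\cD_{n+1}$ is taut and retracts onto
$\cD_n$. Then all levels of $\cD$ are taut, and there is a dissipative nc field on
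$\cD$.
\end{theorem}

\proof Tautness passes to lower levels, so all levels are taut.

\medskip
\underline{\textbf{Step 1:}} \emph{A coherent choice.} For $N>n$ and
$\xi\in\cX_N$, define the restriction of $\xi$ to level $n$ by taking the upper
left block of $\xi_{T\oplus0}(X\oplus0)$. It clearly satisfies (F2)--(F4).

To check (F1), let $T\succeq0$. By (F4), the flow $\psi^\tau$ of $\xi_{T\oplus0}$
commutes with conjugation by $I_n\oplus(-I_{N-n})$. So $\psi^\tau(X\oplus0)$ is
block diagonal. By (D2), its upper left block defines an element of $\cS(\cD_n)$.
Now apply Lemma \ref{lem:Cone}(1).

The restriction maps make the $\cX_n$ an inverse system of compact spaces. They
are all nonempty by Proposition \ref{prop:OneLevel}. Hence there are
$\xi^{(n)}\in\cX_n$, each of which is the restriction of the later ones.

Fix $k\ge2$. By (F4), each coordinate of the term $\gamma_k$ of $\xi^{(n)}$ is a
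combination of trace monomials of degree $k$ in $X$ and degree one in $T$.
Restriction leaves such a formula unchanged, and the formula is unique for
$n\ge k+2$. So one formula gives $\gamma_k$ at all levels. Write it as
$\sum_j\gamma_{k,j}$, where $\gamma_{k,j}$ collects the monomials with exactly $j$
traces.

\medskip
\underline{\textbf{Step 2:}} \emph{Traces do not occur.} Fix $n$ and an
$n\times n$ matrix $T\succeq0$. For $M\ge1$, the flow of
$\xi^{(nM)}_{T\otimes I_M}$ commutes with conjugation by $I_n\otimes U$ for all
unitary $U$. It therefore takes $X\otimes I_M$ to $F_\tau(X)\otimes I_M$, and
$F_\tau\in\cS(\cD_n)$ by (D1) and (D2). Passing from $(X,T)$ to
$(X\otimes I_M,T\otimes I_M)$ multiplies each trace by $M$. So Lemma
\ref{lem:Cone}(1) shows that
$$
X\longmapsto TX+XT+\sum_{k\ge2}\ \sum_jM^j\,\gamma_{k,j}(X,T)
$$
is dissipative on $\cD_n$. Its linear part does not depend on $M$. By Lemma
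\ref{lem:Cone}(3), each homogeneous term is bounded in $M$. Hence
$\gamma_{k,j}=0$ for $j\ge1$, and
$$
\gamma_k(X,T)=\sum_{u,v}c_{u,v}\,u(X)\,T\,v(X),
$$
where $uv$ has length $k$, and $u$ or $v$ might still be empty.

\medskip
\underline{\textbf{Step 3:}} \emph{Empty words do not occur.} Let $X$ be the shift
\eqref{eq:Shift} along a word $w$ of length $k$. If $T=e_0e_0^*$, then $XT=0$, and
the $(0,k)$ entry of $\gamma_k(X,T)$ is $c_{\emptyset,w}$. If $T=e_ke_k^*$, then
$TX=0$, and this entry is $c_{w,\emptyset}$. Both coefficients vanish by (F3).

Thus all the $\xi^{(n)}$ are given by one series of the form \eqref{eq:field}. It
is dissipative by (F1). \qed

\section{Proofs of the Main Results} \label{sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The levels of a matrix convex set are convex, so (a) implies (b). Suppose $\phi$
maps $\cD_n$ biholomorphically onto a convex domain. That domain is hyperbolic by
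(D4), so it is taut, and hence so is $\cD_n$. Moreover,
$$
\mu(X,Y)=\phi^{-1}\Big(\frac{\phi(X)+\phi(Y)}2\Big)
$$
is a midpoint map. Thus (b) at level $n$ gives (c) at level $n$. By Lemma
\ref{lem:Midpoint}, (c) at level $n+1$ gives (d) for that $n$.

It remains to deduce (a) from the assumption that (d) holds for infinitely many
$n$. Theorem \ref{thm:Field} shows that all levels are taut and supplies a
dissipative nc field. Theorem \ref{thm:Integrate} integrates this field to a
convexifying map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Param}]
By Theorem \ref{thm:Integrate}, each dissipative nc field determines exactly one
normalized solution $h$ of \eqref{eq:Conj}, and this solution is a convexifying
map. Conversely, a normalized convexifying map $h$ determines exactly one solution
of \eqref{eq:Conj}, namely $\xi=(h^{-1})_*(tx+xt)$. Its flows are
\begin{equation} \label{eq:FlowFormula}
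\psi^\tau_T(X)=h^{-1}\big(e^{-\tau T}\,h(X)\,e^{-\tau T}\big).
\end{equation}
For $T\succeq0$ and $\tau\ge0$ these are self-maps of $\cD_n$, because $h(\cD)$ is
matrix convex and contains $0$. So $\xi$ is dissipative.

The dissipative nc fields form a closed convex set by Lemma \ref{lem:Cone}(2).
Each coefficient $c_{u,v}$ can be read off from a homogeneous term of
$\xi(X)[T]$, with $X$ the shift along $uv$ and $T$ a rank one projection. By Lemma
\ref{lem:Cone}(3), each coefficient is bounded on this set. The set is therefore
compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Linear}]
The levels of $\cD$ are taut, since $\delta^*\delta$ is nc plurisubharmonic. Let
$X(\tau)$ solve $\dot X=-\xi(X)[T]$. By the formula for the derivative of a
largest eigenvalue, the right derivative of $\|\delta(X(\tau))\|^2$ is the maximum
of
$$
-2\operatorname{Re}\big\langle\delta'(X)\big[\xi(X)[T]\big]v,\ \delta(X)v\big\rangle
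$$
over the unit vectors $v$ with $\|\delta(X)v\|=\|\delta(X)\|$. So
\eqref{eq:Linear} says exactly that $\|\delta\|$ does not increase along
solutions when $T\succeq0$.

If \eqref{eq:Linear} holds, each such solution stays in a compact subset of
$\cD_n$ and exists for all $\tau\ge0$. Then $\xi$ is dissipative, and Theorem
\ref{thm:Integrate} applies.

Conversely, let $h$ be a normalized convexifying map. The corresponding field
$\xi(X)[T]=h'(X)^{-1}[Th(X)+h(X)T]$ is holomorphic on $\cD_n$. Fix $X\in\cD_n$,
$T\succeq0$ and $\tau\ge0$, and put $X'=\psi^\tau_T(X)$. For $\lambda\ge0$ write
$$
X_\lambda=\begin{pmatrix}X&\lambda X\\0&0\end{pmatrix}.
$$
Since $\delta(0)=0$, we have
$\|\delta(X_\lambda)\|=\sqrt{1+\lambda^2}\,\|\delta(X)\|$. If this number is less
than $1$, then $X_\lambda\in\cD_{2n}$, because decreasing $\lambda$ joins it to
$X\oplus0$.

The tuple $X_\lambda$ is similar to $X\oplus0$, and $h$ and $h^{-1}$ respect
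similarities. So \eqref{eq:FlowFormula} gives
$\psi^\tau_{T\oplus T}(X_\lambda)=X'_\lambda$, and in particular
$X'_\lambda\in\cD_{2n}$. Thus $\sqrt{1+\lambda^2}\,\|\delta(X)\|<1$ implies
$\sqrt{1+\lambda^2}\,\|\delta(X')\|<1$. Letting $\lambda$ vary, we get
$\|\delta(X')\|\le\|\delta(X)\|$, and \eqref{eq:Linear} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Symmetry}]
By Theorems \ref{thm:Main} and \ref{thm:Param}, the levels are taut and there is a
dissipative nc field $\xi$.

In case (1), the field $\bar\xi$ with conjugated coefficients has the flows
$X\mapsto\overline{\psi^\tau_{\bar T}(\bar X)}$, so it is dissipative. By
convexity, $(\xi+\bar\xi)/2$ is dissipative too. It has real coefficients. By the
uniqueness in Theorem \ref{thm:Integrate}, so does its convexifying map.

In case (2), the fields $A^{-1}\xi(Ax)[t]$ with $A\in\Gamma$ are dissipative.
Their average over $\Gamma$ is dissipative and $\Gamma$-invariant. By uniqueness,
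its convexifying map satisfies $h(Ax)=Ah(x)$ for all $A\in\Gamma$. If $\Gamma$ is
the circle group, this forces $h=x$.
\end{proof}

\end{document}
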